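# Indecomposable structures and the Keisler–Shelah and Morley theorems in affine logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Call a metric structure indecomposable if it is not a nontrivial ℓ¹-product. We prove that the type spaces of a nontrivial complete affine theory are Choquet simplices exactly when the theory has an indecomposable model. Consequently, affinely equivalent indecomposable structures have isomorphic ordinary ultrapowers. We also characterize the complete continuous theories in which affine formulas approximate all formulas. Finally, we prove upward Löwenheim–Skolem and Morley theorems for extremal models of arbitrary countable affine theories, and show that every complete Poulsen theory in a countable language has at least continuum many extremal models in each infinite density.

## 1. Introduction

Structures are one-sorted complete metric structures of diameter at most 1, with bounded relations and concave moduli of continuity, as in [1]. Finite powers carry the sum metric. *Affine formulas* are built from atomic formulas and real constants using linear combinations, sup and inf. This is the logic $\mathscr L^1$ of [1].

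The types of an affine theory $T$ form compact convex sets $S_n(T)$, $n\ge0$. We use the terminology of [6].

- A model is *extremal* if it realizes only extreme types.
- $T$ is *simplicial* if every $S_n(T)$ is a Choquet simplex. It is then *Bauer* if the extreme points are closed in every $S_n(T)$, and *Poulsen* if they are dense in every $S_n(T)$.
- A continuous theory has *affine reduction* if, modulo that theory, every continuous formula is a uniform limit of affine formulas.

A complete theory is *nontrivial* if its models have more than one point.

### Previous results

Bagheri [1] proved that affinely equivalent structures have isomorphic powermeans, which are powers over finitely additive measures. Extremal models always exist [2, 6].

Ben Yaacov, Ibarlucía and Tsankov [6] developed a structure theory under the hypothesis that $T$ is simplicial. Every model is then uniquely a direct integral of extremal models, and affinely equivalent extremal models are elementarily equivalent. If $T$ is also complete and nontrivial, it is Bauer or Poulsen. Ibarlucía [8] extended part of this theory to existentially closed models, again under a simpliciality hypothesis.

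In [6], simpliciality is verified for particular families. These include measure-preserving actions, tracial von Neumann algebras, Hilbert spheres, complete classical theories and Morleyized theories. That paper raises the possibility of a Morley theorem for extremal models. It also leaves open whether a simplicial theory can have a unique extremal model that is not compact.

### New results

**Definition.** A structure $M$ is *decomposable* if it can be written as $M_1\times M_2$, with each factor having at least two points, so that:

- the metric is the sum of metrics on the factors;
- each function acts coordinatewise;
- each relation has the form $R(a)=R_1(a^1)+R_2(a^2)$.

Here $a^i$ denotes the $i$-th coordinate of a tuple $a$. Otherwise $M$ is *indecomposable*.

**Theorem A.** A nontrivial complete affine theory is simplicial if and only if it has an indecomposable model. In that case its extremal models are exactly its indecomposable models.

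This follows from a universal statement, Theorem 3.3: after a normalization, the types of *all* structures in a given language form a simplex.

**Theorem B.**

1. Two indecomposable structures are affinely equivalent if and only if they are elementarily equivalent in continuous logic, if and only if they have isomorphic ultrapowers.
2. Let $Q$ be a continuous theory that fixes a positive diameter and the infimum of each relation symbol, for example any nontrivial complete theory. Then $Q$ has affine reduction if and only if all its models are indecomposable.

Thus, for indecomposable structures, the measures in Bagheri's theorem can be replaced by ultrafilters. Part 2 applies to the Urysohn sphere and to every structure on the unit ball of a nonzero Banach space.

**Theorem C.** In a countable language, a nontrivial complete Poulsen theory has at least $2^{\aleph_0}$ nonisomorphic extremal models in every infinite density character.

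**Theorem D.** Let $T$ be an affine theory in a countable language.

1. If $T$ is complete, then either it has exactly one extremal model up to isomorphism, and that model is separable, or it has extremal models of every infinite density character. If $T$ is also simplicial, the model in the first case is compact.
2. If $T$ has exactly one extremal model in some uncountable density character, then it has exactly one in every uncountable density character.

For one-sorted countable languages, Theorem D settles both problems from [6] mentioned above. Part 2 assumes neither simpliciality nor completeness.

### Tools and credit

We use the Krein–Milman, Milman, Choquet and Choquet–Meyer theorems [10], the Jankov–von Neumann selection theorem [9], and the following facts.

- **(F1)** Elementarily equivalent metric structures have isomorphic ultrapowers [5]. If one of them is compact, they are isomorphic.
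- **(F2)** A complete continuous theory in a countable language that is categorical in one uncountable density character is categorical in all of them [4, 11].
- **(F3)** Given a sufficiently long sequence in a classical structure with countable language, there is an indiscernible sequence in an elementary extension such that each of its finite increasing tuples has the type of an increasing tuple from the given sequence [13, Lemma 7.2.12].

Lemmas 2.1 and 2.2 are known [2, 6]. Given Theorem A, Lemma 4.1 and Proposition 4.2 also follow from [6]. We include short proofs of all four. Common refinement for ℓ¹-products of metric spaces is classical; see Tardif [12]. The amplification in Proposition 5.2 was suggested by Vershik's nonstandard filtrations [14].

## 2. Cones of types

### 2.1 Normal structures

Fix a relational language $L$. A *normal structure* is a nonempty complete bounded metric space, of any diameter, in which each predicate is 1-Lipschitz and has infimum 0.

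The structure $tM$ is obtained by multiplying the metric and all predicates by $t>0$. The structure $M\oplus N$ is $M\times N$ with the metrics added and the predicates added. Both are normal. A normal structure is decomposable exactly when it is a direct sum of two normal structures of positive diameter. Indeed, the summands of a predicate can be shifted to have infimum 0, and they inherit the Lipschitz bound.

A *formula* will now mean an affine $L$-formula without real constants. Put $\Delta=\sup_{x,y}d(x,y)$. In diameter 1, the sentence $\Delta$ serves as the constant 1, so nothing is lost. By induction,

$$\varphi^{tM}=t\varphi^M,\qquad \varphi^{M\oplus N}(a)=\varphi^M(a^1)+\varphi^N(a^2).$$

Each $\varphi$ is Lipschitz and satisfies $|\varphi|\le b_\varphi\Delta$, with constants depending only on $\varphi$.

We write $M\preceq N$ for an inclusion preserving all formulas, and call $M$ an *affine substructure*. The Tarski–Vaught test, the chain lemma and downward Löwenheim–Skolem hold as usual [3, §2].

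For a possibly infinite tuple of variables $x$, let $C_x$ be the set of all types $\operatorname{tp}(a)\colon\varphi\mapsto\varphi^M(a)$ of $x$-tuples in normal structures. Give it the topology of pointwise convergence, and put

$$|p|=p(\Delta),\qquad S_x=\{p\in C_x:|p|=1\}.$$

By the identities above, $C_x$ is a convex cone with base $S_x$. By Łoś's theorem, $S_x$ is compact. In particular, a coherent family of types in finite sets of variables defines a type.

Write $r\le p$ when $p-r\in C_x$. The intervals $[0,p]$ are compact. A point $p\in S_x$ is extreme exactly when every $r\in[0,p]$ equals $|r|p$.

The points $T\in S_0$ are the complete theories of diameter 1. Let $S_x(T)$ be the set of types restricting to $T$.

**Lemma 2.1.**

(a) For a tuple $a$ in $M$, the extensions of $\operatorname{tp}(a)$ in $C_{xy}$ form the closed convex hull of $\{\operatorname{tp}(a,b):b\in M^y\}$.

(b) (Lifting.) If $p\in C_{xy}$ and $p|_x=q_1+q_2$ with $q_i\in C_x$, then $p=p_1+p_2$ with $p_i\in C_{xy}$ and $p_i|_x=q_i$.

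(c) (Amalgamation.) Types $p(x,y)$ and $q(x,z)$ that agree on $x$ have a common extension.

*Proof.* An extension $p$ of $\operatorname{tp}(a)$ satisfies $p(\varphi)\le p(\sup_y\varphi)=\sup_b\varphi(a,b)$. Hahn–Banach gives (a).

For (b), realize $q_i$ by $a^i$ in $M_i$, and work in $M_1\oplus M_2$. The types having the required decomposition form a compact convex set containing every $\operatorname{tp}(a,b)$. Apply (a).

For (c), realize $q$ by $(a,c)$. The types in $xy$ that amalgamate with $q$ form a compact convex set containing every $\operatorname{tp}(a,b)$. Apply (a) again. ∎

**Lemma 2.2.** Let $T\in S_0$. In this lemma, "extreme" refers to the sets $S_x(T)$.

(a) A type is extreme if and only if all its finite restrictions are.

(b) A model of $T$ containing a dense tuple of extreme type is extremal.

(c) Any two extreme types are realized in a common extremal model.

*Proof.* (a) Restrictions of extreme types are extreme by lifting. The converse is immediate.

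(b) Suppose the type $p$ of an enumeration of the model equals $(p_1+p_2)/2$. Then $p_1$ and $p_2$ agree on the dense tuple. Also $p_i(d(u,v))\le2p(d(u,v))$ for all variables $u,v$. Since formulas are Lipschitz, $p_1=p_2$.

(c) Write the two types in disjoint variables. Their common extensions form a nonempty closed face, and we choose an extreme point of it.

Given an extreme $r(z)$ and a formula $\varphi(z,w)$, the extensions $r'$ with $r'(\varphi)=r(\sup_w\varphi)$ again form a nonempty closed face. So we can add witnesses while keeping the type extreme, using (a) at limit stages. We obtain an extreme type of a tuple whose closure passes the Tarski–Vaught test. Apply (b). ∎

**Lemma 2.3.** Let $M\preceq N$, let $m$ be a tuple in $M$, and let $c\in N$. Put $q(z,y)=\operatorname{tp}(m,c)$. Suppose that $r(d(y,y'))=0$ for every type $r(z,y,y')$ whose restrictions to $zy$ and $zy'$ both equal $q$. Then $c\in M$.

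*Proof.* By Lemma 2.1(a), $q$ is the limit of a net of convex combinations $\sum_k\lambda_k\operatorname{tp}(m,e_k)$ with $e_k\in M$. Let $r$ be a cluster point of the corresponding combinations $\sum_k\lambda_k\operatorname{tp}(m,c,e_k)$. Both restrictions of $r$ equal $q$, so $\operatorname{dist}(c,M)\le r(d(y,y'))=0$. ∎

### 2.2 Reduction to normal structures

Consider the class $\mathcal K$ of structures in an arbitrary signature having a given diameter $D>0$ and a given infimum $\iota_R$ for each relation symbol $R$. Let $\psi$ range over the formulas $R(x)-\iota_R$ and $d(F(x),y)$, treating constants as 0-ary functions. For $k\ge1$ put

$$\psi_k(u)=\inf_v\bigl(\psi(v)+k\,d(u,v)\bigr).$$

For $M\in\mathcal K$, let $M^\flat$ have metric $d/D$ and predicates $\psi_k/(kD)$. It is normal and has diameter 1. Its language is countable if the original one is.

The new predicates are affine formulas in the old language. Conversely, $\psi_k\to\psi$ uniformly over $\mathcal K$. Nested terms are eliminated by the uniform limit

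$$\varphi(F(x))=\lim_k\inf_y\bigl(\varphi(y)+k\,d(F(x),y)\bigr).$$

So the affine formulas of either language are uniform limits of those of the other. The same holds for continuous formulas.

A complete affine theory $T$ with models in $\mathcal K$ therefore determines a point $T^\flat\in S_0$. Every model of $T^\flat$ is $M^\flat$ for a unique $M\models T$. To see this, recover each $\psi$ as $\lim\psi_k$. For a function symbol, the limit satisfies the affine conditions

$$\inf_y\psi(x,y)=0,\qquad |\psi(x,y)-\psi(x,y')|\le d(y,y')\le\psi(x,y)+\psi(x,y').$$

By metric completeness, $\psi(x,y)=d(F(x),y)$ for a unique function $F$. The bounds and the identities defining $\psi_k$ transfer in the same way. So do the moduli, since a concave modulus is an infimum of affine functions.

Thus $M\mapsto M^\flat$ preserves type spaces, extremality, isomorphism and density character.

It also preserves decomposability in both directions. On an ℓ¹-product, being a sum of a function of each coordinate is preserved by $\psi\mapsto\psi_k$ and by limits. Moreover, $d(F(x),y)$ is such a sum exactly when $F$ acts coordinatewise, because $F(x)$ is its unique minimizer in $y$.

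Assertions about one-point structures are trivial. **From now on, all structures are normal.**

## 3. The simplex theorem

**Lemma 3.1.** Suppose $X=M_1\oplus M_2=N_1\oplus N_2$. Then $X=\bigoplus_{i,j}K_{ij}$, where $M_i=K_{i1}\oplus K_{i2}$ and $N_j=K_{1j}\oplus K_{2j}$, compatibly with the projections from $X$.

*Proof.* Let $d_i$ be the pseudometric on $X$ pulled back from $M_i$, so that $d=d_1+d_2$. Whenever a triangle inequality is an equality for $d$, it is an equality for each $d_i$.

Write points of $X$ in the coordinates $N_1\times N_2$. Let $s_1,\dots,s_4$ be the $d_i$-lengths of the consecutive sides of the rectangle

$$(u,v),\quad(u',v),\quad(u',v'),\quad(u,v').$$

Computing each diagonal in two ways gives $s_1+s_2=s_3+s_4$ and $s_2+s_3=s_4+s_1$. Hence $s_1=s_3$ and $s_2=s_4$. It follows that

$$d_i\bigl((u,v),(u',v')\bigr)=d_{i1}(u,u')+d_{i2}(v,v')$$

for pseudometrics $d_{ij}$ on $N_j$, and $d_{1j}+d_{2j}$ is the metric of $N_j$.

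Let $K_{ij}$ be the metric quotient of $(N_j,d_{ij})$. The displayed formula identifies $M_i$ with $K_{i1}\times K_{i2}$. Therefore $X$ is the ℓ¹-product of all four spaces, and $N_j=K_{1j}\times K_{2j}$. Each $K_{ij}$ is complete because $X$ is.

For a predicate $P$ we have $P^{M_1}+P^{M_2}=P^{N_1}+P^{N_2}$. Freezing the $M_2$-coordinates shows that $P^{M_1}=P_{11}+P_{12}$, with $P_{1j}$ defined on $K_{1j}$. Similarly, $P^{M_2}=P_{21}+P_{22}$. We may take every $P_{ij}$ to have infimum 0, and each is 1-Lipschitz. Taking the infimum over the $N_2$-coordinates gives $P^{N_1}=P_{11}+P_{21}$, and likewise for $N_2$. ∎

**Lemma 3.2 (Refinement).** If $p_1+p_2=q_1+q_2$ in $C_x$, there are $r_{ij}\in C_x$ with $p_i=r_{i1}+r_{i2}$ and $q_j=r_{1j}+r_{2j}$.

*Proof.* We first note the following.

(∗) If $a$ is a tuple in $M$ and $\operatorname{tp}(a)=s_1+s_2$, there is an affine embedding $M\to N_1\oplus N_2$ under which $a^i$ has type $s_i$.

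Indeed, lift the decomposition to an enumeration of $M$ and realize the two summands.

Start with $a$ in $A_0=A_0^1\oplus A_0^2$, with coordinates of types $p_1,p_2$. By (∗), embed $A_0$ in $B_0=B_0^1\oplus B_0^2$ so that the coordinates of $a$ there have types $q_1,q_2$.

The type of an enumeration of $A_0$ is the sum of the types of its coordinate tuples in $A_0^1$ and $A_0^2$. Apply (∗) to this enumeration, viewed in $B_0$. We get $B_0\to A_1=A_1^1\oplus A_1^2$ such that the composite $A_0\to A_1$ is a direct sum of affine embeddings $A_0^i\to A_1^i$.

Continuing alternately gives an affine chain

$$A_0\preceq B_0\preceq A_1\preceq B_1\preceq\cdots$$

in which all the maps $A_n\to A_{n+1}$ and $B_n\to B_{n+1}$ are direct sums of affine embeddings. The completed union therefore has two direct sum decompositions. The coordinates of $a$ have types $p_1,p_2$ in the first and $q_1,q_2$ in the second. Apply Lemma 3.1, and let $r_{ij}$ be the type of the $K_{ij}$-coordinate of $a$. ∎

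By induction, refinement holds for arbitrary finite sums.

**Theorem 3.3.** Every $S_x$ is a Choquet simplex. Every non-extreme $p\in S_x$ is a sum of two nonzero types with meet 0.

*Proof.* Refinement is equivalent to Riesz interpolation in the ordered space $C_x-C_x$ [7, Proposition 2.1]. That is, if $u,v\le p,q$, then some $w$ satisfies $u,v\le w\le p,q$.

For $p,q\in C_x$, the compact set $[0,p]\cap[0,q]$ is therefore upward directed. By the finite intersection property, it has a greatest element. Interpolating with 0 shows that this element dominates every lower bound of $p$ and $q$. Hence $C_x-C_x$ is a vector lattice, which means that $S_x$ is a simplex.

If $p$ is not extreme, then $[0,p]$ is larger than the segment joining 0 to $p$. By Krein–Milman, it has an extreme point $p_1\ne0,p$. Put $r=p_1\wedge(p-p_1)$. Both $p_1+r$ and $p_1-r$ lie in $[0,p]$, so $r=0$. ∎

**Lemma 3.4 (Splitting).** Let $m$ enumerate $M$. Suppose $\operatorname{tp}(m)=p_1+p_2$ with $p_1\wedge p_2=0$. Then $M=M_1\oplus M_2$ with $\operatorname{tp}(m^i)=p_i$.

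*Proof.* By (∗), assume $M\preceq N_1\oplus N_2$ with $\operatorname{tp}(m^i)=p_i$. Fix $a,b\in M$, and put $c=(a^1,b^2)$ and $q(z,y)=\operatorname{tp}(m,c)$. Let $z_a,z_b$ be the variables corresponding to $a,b$. Then $q=q_1+q_2$, where

$$q_i|_z=p_i,\qquad q_1(d(y,z_a))=0,\qquad q_2(d(y,z_b))=0.$$

Let $r(z,y,y')$ have both restrictions equal to $q$. Lifting from $zy$ and from $zy'$ gives decompositions $r=r_1+r_2=r_1'+r_2'$. Take a common refinement $(r_{ij})$. For $i\ne j$ we have $r_{ij}|_z\le p_1\wedge p_2=0$, so $r_{ij}=0$. Thus $r_i=r_i'$.

In $r_1$, both $y$ and $y'$ are at distance 0 from $z_a$. In $r_2$, both are at distance 0 from $z_b$. Hence $r(d(y,y'))=0$, and Lemma 2.3 gives $c\in M$.

So $M$ is the product of its projections $M_i\subseteq N_i$, which are complete. For a tuple $a$ in $M$, the relation $M\preceq N_1\oplus N_2$ gives

$$\sum_i\sup_{y\in M_i}\varphi^{N_i}(a^i,y)=\sum_i\sup_{y\in N_i}\varphi^{N_i}(a^i,y).$$

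Equality must hold term by term. Thus $M_i\preceq N_i$ by the Tarski–Vaught test. ∎

Let $E_x$ be the set of extreme points of $S_x$. By lifting, restriction maps $E_{xy}$ into $E_x$.

**Theorem 3.5.** A structure of diameter 1 is indecomposable if and only if the type of each of its finite tuples lies in the corresponding $E_n$.

*Proof.* If $M$ is indecomposable, the type of an enumeration is extreme by Theorem 3.3 and Lemma 3.4. So are its restrictions.

Conversely, suppose $M=M_1\oplus M_2$ nontrivially. Take $a\ne b$ with $a^2=b^2$. Then $\operatorname{tp}(a^2,b^2)$ is a nonzero type below $\operatorname{tp}(a,b)$ and is not proportional to it. ∎

**Lemma 3.6.** Suppose $T=\lambda_1T_1+\lambda_2T_2$, where $T,T_i\in S_0$, $\lambda_i>0$ and $\lambda_1T_1\wedge\lambda_2T_2=0$. Then

$$S_x(T)\cong S_x(T_1)\times S_x(T_2).$$

Moreover, $(M_1,M_2)\mapsto\lambda_1M_1\oplus\lambda_2M_2$ is a bijection from pairs of isomorphism classes of extremal models of $T_1,T_2$ onto the isomorphism classes of extremal models of $T$.

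*Proof.* The affine map $(p_1,p_2)\mapsto\lambda_1p_1+\lambda_2p_2$ is onto by lifting. It is injective because the off-diagonal terms of a common refinement restrict to types below $\lambda_1T_1\wedge\lambda_2T_2$, and so vanish.

Lift the decomposition of $T$ to an enumeration of a model. The two summands have meet 0, so Lemma 3.4 writes the model as $\lambda_1M_1\oplus\lambda_2M_2$ with $M_i\models T_i$. Given two such decompositions, the structures $K_{12}$ and $K_{21}$ of Lemma 3.1 have theory 0, so they are points. This proves uniqueness. Finally, a point of a product is extreme exactly when both coordinates are. ∎

**Proof of Theorem A.** Suppose $T\in E_0$. Then $S_x(T)$ is a closed face of $S_x$, hence a simplex, and its extreme points are those lying in $E_x$. By Theorem 3.5, the extremal models of $T$ are its indecomposable models. They exist by Lemma 2.2.

Suppose $T\notin E_0$. By Theorem 3.5, it has no indecomposable model. By Theorem 3.3 and Lemma 3.6, $S_2(T)\cong S_2(T_1)\times S_2(T_2)$. Neither factor is a point, since $d(x,y)$ is nonconstant on each. Choose distinct extreme points $p,p'$ in the first factor and $q,q'$ in the second. The pairs $(p,q),(p',q')$ and $(p,q'),(p',q)$ have the same midpoint, so $S_2(T)$ is not a simplex. ∎

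**Remark.** Normal structures of diameter 1 are the models of an affine theory, which is simplicial by Theorem 3.3. The decomposition theorem of [6] therefore applies. After normalization, *every* structure with more than one point is uniquely a direct integral of indecomposable structures. We do not use this below.

## 4. Comparison with continuous logic

**Lemma 4.1.** Suppose $T\in E_0$ is not Bauer. Let $a$ be a finite, possibly empty, tuple in an indecomposable $M\models T$. Then $\{\operatorname{tp}(a,b):b\in M^n\}$ is dense among all extensions of $\operatorname{tp}(a)$ by $n$ variables. In particular, $T$ is Poulsen.

*Proof.* By Lemma 2.1(a) and Milman's theorem, the closure of the set of $k$-types realized in $M$ contains all extreme points of $S_k(T)$. For some $k$, it therefore contains a non-extreme point. That point is realized in an ultrapower of $M$. By Theorem 3.5, the ultrapower is $N_1\oplus N_2$ with $\lambda=\operatorname{diam}N_1\in(0,1)$.

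Every tuple $c$ from $M$ has extreme type. Its coordinates thus have types $\lambda\operatorname{tp}(c)$ and $(1-\lambda)\operatorname{tp}(c)$. For $b,e\in M^n$ it follows that

$$\operatorname{tp}\bigl(a,(b^1,e^2)\bigr)=\lambda\operatorname{tp}(a,b)+(1-\lambda)\operatorname{tp}(a,e).$$

By Łoś's theorem, the left side lies in the closure of the set in the statement. This closure is therefore stable under $\lambda$-combinations, hence convex. Apply Lemma 2.1(a). ∎

**Proposition 4.2.** Let $M,N$ be indecomposable of diameter 1. Finite tuples in $M$ and $N$ with the same affine type have the same continuous type.

*Proof.* Let $T$ be the common affine theory. Take $\aleph_0$-saturated elementary extensions $M^*,N^*$ in continuous logic. It suffices to show that equality of affine types is a back-and-forth system between them.

Suppose $a$ in $M^*$ and $b$ in $N^*$ have the same affine type, and let $c\in M^*$. By saturation, the set $Z=\{\operatorname{tp}(b,e):e\in N^*\}$ is compact. By Lemma 2.1(a), its closed convex hull contains $\operatorname{tp}(a,c)$. We must show that $\operatorname{tp}(a,c)\in Z$.

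If $T$ is Bauer, then $\operatorname{tp}(a,c)$ is extreme, being a limit of types realized in $M$. Milman's theorem places it in $Z$.

Otherwise, Lemma 4.1 shows that $N$ satisfies

$$\sup_{x,y,y'}\inf_w\max_{i\le k}\left|\varphi_i(x,w)-\tfrac12\varphi_i(x,y)-\tfrac12\varphi_i(x,y')\right|=0$$

for all affine $\varphi_1,\dots,\varphi_k$. So does $N^*$, and therefore $Z$ is convex. The back direction is symmetric. ∎

**Proof of Theorem B.** Part 1 follows from Proposition 4.2 and (F1).

For part 2, the hypothesis on $Q$ lets us normalize all its models simultaneously. Suppose they are all indecomposable. Let $X$ be the compact space of continuous $n$-types of $Q$. By Theorem 3.5 and Proposition 4.2, taking affine parts embeds $X$ in $E_n$.

If affine formulas were not dense in $C(X)$, a nonzero signed Radon measure would annihilate them. Its normalized positive and negative parts would be distinct probability measures with the same barycenter. Both are supported on a compact subset of $E_n$, so both are maximal in the Choquet order. This contradicts uniqueness of maximal measures on the simplex $S_n$.

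Conversely, suppose $M_1\oplus M_2\models Q$ with both summands nontrivial. Choose $a,b$ differing in both coordinates. For affine $\varphi$, the function $f=\varphi(\cdot,a)$ satisfies

$$f(a)+f(b)=f(a^1,b^2)+f(b^1,a^2).$$

So do uniform limits of such functions. The function $d(\cdot,a)^2$ does not. ∎

**Examples.**

*The Urysohn sphere.* In a nontrivial ℓ¹-product, every function $d(z,\cdot)$ satisfies the last displayed identity on some four distinct points. In a model of the theory of the Urysohn sphere, the distances from $z$ to four distinct points can approximate $1,1,1,1-\varepsilon$ arbitrarily well, for small fixed $\varepsilon>0$. Hence all models are indecomposable, and the theory has affine reduction.

*Unit balls.* Suppose the unit ball of a normed space is a nontrivial ℓ¹-product, with $\|x-y\|=d_1(x,y)+d_2(x,y)$. Put $g_i=d_i(0,\cdot)$. Then $\sup g_1+\sup g_2=1$, and both suprema are positive.

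The zero set of $g_i$ is closed under metric betweenness, hence convex. The function $g_i$ is the distance to that set, so it is convex too. Since $g_1+g_2=\|\cdot\|$, both functions are linear along rays from 0. Take $x\ne0$ with $g_2(x)=0$. Then $g_1(x/\|x\|)=1$, a contradiction.

Ultrapowers of unit balls are unit balls, and decomposability passes to ultrapowers. By (F1) and Theorem B, the complete theory of any structure on the unit ball of a nonzero Banach space, with the rescaled norm metric, has affine reduction.

## 5. Poulsen theories have many extremal models

From now on, $L$ is countable. Formulas with rational coefficients are uniformly dense, so $S_x$ is metrizable for countable $x$. In this section, $T\in E_0$.

For $p\in S_n$ and a formula $\varphi$, put

$$v_\varphi(p)=\max\bigl\{\,\bigl|r(\varphi)-|r|\,p(\varphi)\bigr|:0\le r\le p\,\bigr\}.$$

By compactness, $v_\varphi$ is upper semicontinuous. The type $p$ is extreme exactly when $v_\varphi(p)=0$ for all rational $\varphi$.

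Suppose $p=\sum\lambda_ip_i$ is a convex combination of extreme types. By refinement, every $r\in[0,p]$ has the form $\sum t_ip_i$ with $0\le t_i\le\lambda_i$. Hence

$$v_\varphi(p)\le\sum_i\lambda_i\,|p_i(\varphi)-p(\varphi)|.\tag{1}$$

Call $p\in S_\omega$ *indiscernible* if increasing tuples of variables of the same length have the same type. Call it *nonconstant* if $p(d(x_0,x_1))>0$.

**Proposition 5.1.** Exactly one of the following holds.

(i) $T$ has a compact indecomposable model, which is its only indecomposable model.

(ii) $S_\omega(T)$ contains a nonconstant indiscernible extreme type.

*Proof.* Let $M\models T$ be indecomposable. If $M$ is compact, it is unique by Theorem B. A type as in (ii) would then be realized in $M$ by Lemma 2.2, which is impossible.

Suppose $M$ is not compact and $T$ is Bauer. Apply Ramsey's theorem and compactness to an infinite uniformly separated sequence in $M$. This gives a nonconstant indiscernible type whose finite restrictions are limits of types realized in $M$. It is therefore extreme.

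Finally, suppose $T$ is not Bauer. Let $Y$ be the set of nonconstant types in $S_\omega(T)$ invariant under all permutations of the variables. It is open in a compact metrizable space, so it is a Baire space. For $a\in M^N$, define a permutation-invariant type $\sigma_a$ by

$$\sigma_a\bigl(\varphi(x_0,\dots,x_{n-1})\bigr)=N^{-n}\sum_{i_0,\dots,i_{n-1}<N}\varphi(a_{i_0},\dots,a_{i_{n-1}}).$$

Taking a pair of distinct points shows that $Y\ne\varnothing$.

Fix $p\in Y$ and an enumeration of the rational formulas. By Lemma 4.1, we can choose $a(N)\in M^N$ whose type is as close as we like to $p|_N$. We choose it so that each of the first $N$ formulas $\varphi$ is within $1/N$ of $p(\varphi)$ on every subtuple with distinct indices.

For fixed $n$, the proportion of index tuples with a repetition tends to 0. Hence $\sigma_{a(N)}\to p$. All tuples in $M$ have extreme type, so (1) also gives $v_\varphi(\sigma_{a(N)}|_n)\to0$ for each rational $\varphi(x_0,\dots,x_{n-1})$.

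Thus each open set $\{p\in Y:v_\varphi(p|_n)<1/j\}$ is dense in $Y$. A point in the intersection of these countably many sets satisfies (ii). ∎

For $p,q\in S_2(T)$, put

$$\partial(p,q)=\min\{r(d(x,y)):r\in S_{xy}(T),\ r|_x=p,\ r|_y=q\},$$

where $x,y$ are pairs of variables. The minimum exists by amalgamation and compactness. The function $\partial$ is lower semicontinuous, and is positive when $p\ne q$.

If $p_1,\dots,p_k$ are extreme and $\partial(p_i,p_j)\ge\gamma$ for $i\ne j$, then convex combinations satisfy

$$\partial\Bigl(\sum\alpha_ip_i,\sum\beta_ip_i\Bigr)\ge\gamma\Bigl(1-\sum\min(\alpha_i,\beta_i)\Bigr).\tag{2}$$

To prove this, take $r$ with these two restrictions. Lift both decompositions to $r$ and choose a common refinement $(r_{ij})$. By extremality, the restrictions of $r_{ij}$ are $|r_{ij}|p_i$ and $|r_{ij}|p_j$. So $r_{ij}(d(x,y))\ge\gamma|r_{ij}|$ for $i\ne j$, while $|r_{ii}|\le\min(\alpha_i,\beta_i)$. Summing gives (2).

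**Proposition 5.2.** If $T$ is Poulsen, there are $c>0$ and $2^{\aleph_0}$ extreme types in $S_2(T)$ at pairwise $\partial$-distance greater than $c$.

*Proof.* Call a set *$\gamma$-separated* if it consists of extreme types at pairwise distance greater than $\gamma$.

*Step 1: amplification.* Let $k\ge8$ be a power of 2. We claim that an open convex set $V\subseteq S_2(T)$ containing a $\gamma$-separated set of size $k^2$ contains arbitrarily large finite $\gamma(1-4/k)$-separated sets.

Index the given set by $\mathbb F_k^2$. For each polynomial over $\mathbb F_k$ of degree at most 3, average the types on its graph. Distinct graphs share at most three points. By (2), we obtain $k^4$ points of $V$ at pairwise distance greater than $\gamma(1-3/k)$. Extreme types are dense and $\partial$ is lower semicontinuous, so we may replace these points by extreme points of $S_2(T)$ lying in $V$.

Repeat with $k^2,k^4,\dots$ in place of $k$. The claim follows from

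$$\prod_{j\ge0}\bigl(1-3/k^{2^j}\bigr)\ge1-\frac3{k-1}\ge1-\frac4k.$$

*Step 2: rich sets.* The convex set $S_2(T)$ is not a point and has dense extreme points, so it has infinitely many. Any 64 of them are $\gamma_0$-separated for some $\gamma_0>0$. Put $c=\gamma_0/4$.

Call an open convex set *rich* if, for some $\gamma>c$, it contains arbitrarily large finite $\gamma$-separated sets. By Step 1, $S_2(T)$ is rich.

*Step 3: branching.* Let $V$ be rich, let $\varphi$ be a formula, and let $\varepsilon>0$. We find rich sets $V_0,V_1$ with closures in $V$ such that $v_\varphi<\varepsilon$ on both and $\partial>c$ on $V_0\times V_1$.

Let $\gamma$ witness that $V$ is rich. Choose $k$ as in Step 1 with $\gamma(1-4/k)>c$. By the pigeonhole principle, $V$ contains a $\gamma$-separated set of size $2k^2$ on which $\varphi$ varies by less than $\varepsilon$. Split it into equal halves, with convex hulls $H_0,H_1$.

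By (1), $v_\varphi<\varepsilon$ on both hulls. By (2), $\partial\ge\gamma$ on $H_0\times H_1$. By compactness and semicontinuity, sufficiently small open convex neighborhoods $V_i$ of $H_i$ have closures in $V$ and satisfy the required inequalities. They are rich by Step 1.

*Step 4.* Iterate Step 3 along the binary tree, treating at successive levels all pairs $(\varphi,1/j)$ with $\varphi$ rational. By compactness, the intersection along each branch is nonempty. Its points are extreme. Points from different branches are at distance greater than $c$. ∎

**Proof of Theorem C.** By the proof of Theorem A, the normalized theory $T$ lies in $E_0$. Let $\mathcal P$ be the family given by Proposition 5.2. Fix an infinite cardinal $\kappa$ and $p\in\mathcal P$.

The non-Bauer case in the proof of Proposition 5.1 gives a nonconstant indiscernible extreme type. Stretch it to a length sufficient for (F3). By Lemma 2.2, it remains extreme and is realized, together with $p$, in an extremal model $N$.

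Regard $N$ as a classical structure in a countable language containing:

- constants for a realization of $p$;
- relations $\varphi(x)<s$, for rational $\varphi$ and rational $s$;
- functions $f_{\varphi,j}$ satisfying $\varphi(x,f_{\varphi,j}(x))>\sup_y\varphi(x,y)-1/j$, for rational $\varphi$.

Apply (F3), stretch the resulting indiscernible sequence to length $\kappa$, and let $H$ be the classical substructure it generates. Every finite tuple from $H$ has, in the ambient elementary extension, the first-order type of a tuple from $N$. This assigns it an extreme affine type. The assignments are coherent, so they define an extreme point of $S_H(T)$.

Realize this type, and let $M_p$ be the closure of the realization. The functions $f_{\varphi,j}$ ensure the Tarski–Vaught condition. So $M_p$ is an extremal model realizing $p$. It has density $\kappa$, since the indiscernibles are at a constant positive distance. By indiscernibility, pairs from the dense image of $H$ realize only countably many types.

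Suppose $a,b\in M_p^2$ realize members of $\mathcal P$ and lie within $c/2$ of pairs $a',b'$ having the same type. Amalgamating $\operatorname{tp}(a',a)$ and $\operatorname{tp}(b',b)$ over that type gives $\partial(\operatorname{tp}(a),\operatorname{tp}(b))\le c$. So $\operatorname{tp}(a)=\operatorname{tp}(b)$.

Consequently, each $M_p$ realizes only countably many members of $\mathcal P$. The models $M_p$ therefore fall into $2^{\aleph_0}$ isomorphism classes. ∎

## 6. The extremal Löwenheim–Skolem and Morley theorems

Now let $T\in S_0$ be arbitrary. For countable $x$, the space $E_x$ is Polish. By Theorem 3.3, each $p\in S_x$ is the barycenter of a unique Borel probability measure $\mu_p$ on $E_x$. By uniqueness, $p\mapsto\mu_p$ is affine and commutes with restriction of variables.

Write $\mu=\mu_T$, and let $\pi\colon E_x\to E_0$ be restriction.

**Lemma 6.1.** For countable $x$, a type $p\in S_x(T)$ is extreme in $S_x(T)$ if and only if $\mu_p=s_*\mu$ for some measurable $s\colon E_0\to E_x$ with $\pi\circ s=\mathrm{id}$ almost everywhere.

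*Proof.* Suppose $\mu_p=s_*\mu$ and $p=(p'+p'')/2$ in $S_x(T)$. Then $\mu_{p'}\le2\mu_p$, so $\rho=s(\pi\rho)$ for $\mu_{p'}$-almost every $\rho$. Since $\pi_*\mu_{p'}=\mu$, we get $\mu_{p'}=s_*\mu$ and $p'=p$.

Conversely, let $p$ be extreme in $S_x(T)$. For a Borel set $A\subseteq E_x$, put $h=1_A-\mathbb E_{\mu_p}(1_A\mid\pi)$. The probability measures $(1\pm h)\mu_p$ both project to $\mu$. Their barycenters lie in $S_x(T)$ and average to $p$, so both equal $p$. Uniqueness gives $h=0$ almost everywhere.

Thus every Borel set is $\pi$-measurable modulo $\mu_p$. Since $E_x$ is standard Borel, its identity map agrees almost everywhere with $s\circ\pi$ for some measurable $s$. ∎

Let $W\subseteq E_0$ be the set of theories satisfying alternative (ii) of Proposition 5.1. It is the projection of a Borel subset of $E_\omega$. So it is analytic, and hence $\mu$-measurable.

**Proposition 6.2.** If $\mu(W)>0$, then $T$ has extremal models of every infinite density character. If $\mu(W)=0$, then $T$ has a unique extremal model, and it is separable.

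*Proof.* Suppose $\mu(W)>0$. Every $t\in E_0$ has an indiscernible extension in $E_\omega$, namely the type of a constant sequence in an indecomposable model. Apply Jankov–von Neumann selection once to all indiscernible extreme types and once to the nonconstant ones. We obtain a measurable section $s\colon E_0\to E_\omega$ whose values are indiscernible, and are nonconstant on $W$.

The barycenter of $s_*\mu$ is indiscernible and nonconstant. By Lemma 6.1, it is extreme in $S_\omega(T)$. Stretch it to any infinite length $\kappa$ and realize it in an extremal model. Downward Löwenheim–Skolem gives an extremal model of density exactly $\kappa$.

Now suppose $\mu(W)=0$. We claim that if $M\preceq N$ are extremal models of $T$ and $M$ is separable, then $M=N$.

Let $m=(m_n)$ be dense in $M$, let $c\in N$, and put $q(z,y)=\operatorname{tp}(m,c)$. By Lemma 6.1, $\mu_q=s_*\mu$ for a measurable section $s$. For a rational formula $\varphi(z,w)$, the function

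$$\rho\longmapsto\rho\bigl(\sup_w\varphi(z,w)\bigr)-\sup_n\rho\bigl(\varphi(z,z_n)\bigr)$$

is nonnegative. Its $\mu_q$-integral is at most $\sup_w\varphi(m,w)-\sup_n\varphi(m,m_n)=0$. So, for $\mu_q$-almost every $\rho$, all these functions vanish and $\pi\rho\notin W$.

By Lemma 2.2 and Proposition 5.1, such a $\rho$ is realized in the unique indecomposable model $K$ of $\pi\rho$, which is compact. The closure of the $z$-part of the realization passes the Tarski–Vaught test. It is therefore another indecomposable model of $\pi\rho$, and is isometric to $K$. A compact metric space is not isometric to a proper subset of itself, so this closure is $K$. Hence

$$\inf_n\rho(d(y,z_n))=0\quad\text{for }\mu_q\text{-almost every }\rho.\tag{3}$$

Let $r(z,y,y')$ have both restrictions equal to $q$. For $\mu_r$-almost every $\rho$, both restrictions of $\rho$ equal $s(\pi\rho)$. Thus $y$ and $y'$ have the same distance to every $z_n$. By (3), $\rho(d(y,y'))=0$. Integrating gives $r(d(y,y'))=0$, and Lemma 2.3 gives $c\in M$. This proves the claim.

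By the claim and downward Löwenheim–Skolem, every extremal model is separable. By Lemma 2.2(c), any two embed affinely in a common extremal model. By the claim, both embeddings are onto. ∎

**Proof of Theorem D(1).** The dichotomy is Proposition 6.2. If $T$ is simplicial, then $T\in E_0$ and $\mu=\delta_T$. In that case $\mu(W)=0$ means that $T\notin W$, so the unique extremal model is compact by Proposition 5.1. ∎

**Proof of Theorem D(2).** First suppose $T$ is complete and has exactly one extremal model of uncountable density $\kappa$. Then $\mu(W)>0$.

For a Borel set $A\subseteq E_0$ with $0<\mu(A)<1$, let $T_A$ be the barycenter of $\mu|_A/\mu(A)$. Then

$$T=\mu(A)T_A+\mu(A^c)T_{A^c}.$$

The two summands have meet 0, because the representing measure of a common lower bound in $C_0$ is dominated by two mutually singular measures. So Lemma 3.6 applies.

Suppose both $A$ and $A^c$ meet $W$ in positive measure. By Proposition 6.2, there are pairs of extremal models of $T_A,T_{A^c}$ with densities $(\kappa,\aleph_0)$ and $(\aleph_0,\kappa)$. By Lemma 3.6, they give nonisomorphic extremal models of $T$ of density $\kappa$. This is a contradiction.

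It follows that $\mu|_W=\lambda\delta_t$ for some $t\in W$ and $\lambda>0$. If $\lambda=1$, then $T=t$. Otherwise take $A=\{t\}$. By Proposition 6.2, $T_{A^c}$ has a unique extremal model, which is separable. In either case, $T$ and $t$ have the same number of extremal models in each uncountable density.

By Theorem C, $t$ is not Poulsen. By Lemma 4.1, it is Bauer. By Proposition 4.2, its extremal models share a complete continuous theory $Q$. Conversely, every affine type realized in a model of $Q$ is a limit of types realized in one of these extremal models. It is therefore extreme, because $t$ is Bauer.

So the extremal models of $t$ are exactly the models of $Q$. By (F2), there is exactly one in each uncountable density.

Finally, let $T$ be an arbitrary affine theory in the original signature. The types over an extreme completion of $T$ form a face. Hence the extremal models of $T$ are exactly the extremal models of its extreme completions. By part 1, each such completion has extremal models either in all uncountable densities or in none. The hypothesis implies that exactly one completion is of the first kind. Apply the complete case to it. ∎
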